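# The Entropy of Many-Body Closed Systems within Newtonian Quantum Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Kay's Newtonian model of matter-gravity entanglement gives a formula for the decohered density matrix of $N$ massive balls. The extent of this decoherence, as measured by the entropy, has been known for two-branch states, to first order in the coupling, or through rules of thumb. Here we determine it non-perturbatively. For a delocalized gas we prove a closed formula whose relative error tends to zero with dilution, uniformly in the number and mass of the balls. For an arbitrary wave function we prove that the entropy equals the Shannon entropy of the coarse-grained positions, up to a state-independent error. We deduce that, for any number of balls with Newton and Coulomb interactions, the entropy is asymptotic at late times to $3\bar n\ln t$, where $\bar n$ is the mean number of outgoing fragments. Finally, we show that clumping raises the entropy of a dilute gas only up to an optimal clump mass, which we calculate, and that a crystal in its ground state has parametrically less entropy than was previously estimated.

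&nbsp;

According to the hypothesis put forward by Kay in [1], a closed system is always in a pure state on $H_{\rm matter}\otimes H_{\rm gravity}$, only the first factor is observable, and the physical entropy is

$$S=-\mathrm{tr}(\rho_{\rm matter}\ln\rho_{\rm matter}).\tag{1}$$

In [2] Kay worked out a Newtonian approximation to this theory. Take $N$ uniform balls of mass $m$ and radius $R$, whose centres $x=({\bf x}_1,\dots,{\bf x}_N)$ have wave function $\Psi$. Each configuration carries a coherent state $\gamma(x)$ of the gravitational field, with amplitude $w(x)=\sum_j\psi_{{\bf x}_j}$, where¹

$$\psi_{\bf x}({\bf k})=\sqrt{\frac{\eta}{4\pi}}\,\frac{F(kR)}{k^{3/2}}\,e^{-i{\bf k}\cdot{\bf x}},\qquad F(u)=\frac{3(\sin u-u\cos u)}{u^3},\qquad \eta=cm^2.\tag{2}$$

Only differences of amplitudes lie in $L^2(d^3{\bf k})$, so the amplitude of a reference configuration is understood to be subtracted. Tracing over the field gives Kay's decoherence formula

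$$\rho_{\rm matter}(x;x')=\Psi(x)\Psi^*(x')e^{-D(x,x')},\qquad D(x,x')=\tfrac12\|w(x)-w(x')\|^2.\tag{3}$$

The value found in [2] is $c=24$. Kay has since reported that it appears to be in error [3], and the covariant calculation in [4] corresponds to $c=1/\pi$. Everything below holds for any $c>0$.

> ¹ We use Planck units and write $\ln_+=\max(\ln,0)$. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line.

In this letter we take (3) as given and find how much entropy it produces. We start with the gas considered in [2], in which all the balls occupy one plane wave in a periodic box of side $L$. We make the field periodic too, so that

$$\psi_{\bf x}({\bf k})=\alpha_ke^{-i{\bf k}\cdot{\bf x}},\qquad \alpha_k=\sqrt{2\pi^2\eta}\,F(kR)(kL)^{-3/2},$$

and norms become sums over the non-zero ${\bf k}\in(2\pi/L)\mathbb Z^3$. Define

$$\ell=\frac{L}{(1+N\min(\eta,1))^{1/3}},\qquad\Lambda=\ln\frac{\ell}{R},\qquad p=1-e^{-\eta\Lambda},\qquad\beta=1+\frac1{N\eta},$$

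$$s=3\Big(\Lambda-\frac p\eta\Big)+p\ln\beta+\frac32\ln_+\eta.\tag{4}$$

Note that $\Lambda$ is large whenever $NR^3/L^3$ is small. Our main result is the following.

*There are absolute constants $\Lambda_0$ and $C$ such that, for all $N\ge1$, all $\eta>0$, and all $L,R$ with $\Lambda\ge\Lambda_0$, the entropy of the gas satisfies*

$$\Big|\frac{S}{Ns}-1\Big|\le\frac C\Lambda.\tag{5}$$

We shall bound $S$ from above using the state of the matter and from below using the state of the field. After that we shall turn to general wave functions, to time dependence, and to the three examples of [2].

We first collect some tools. Let $X$ be a random configuration with law $|\Psi|^2$, and let $B$ denote the field, whose state is $\sigma=\mathbb E|\gamma(X)\rangle\langle\gamma(X)|$. The total state and each $\gamma(x)$ are pure, so

$$S=S(\sigma)=I(X;B),\tag{6}$$

where $I$ is the mutual (Holevo) information. In particular the phase of $\Psi$ is irrelevant, and for the gas we may take $\Psi$ constant. We use the standard facts [5] that $I$ obeys the chain rule, that it cannot increase when an operation or measurement is performed on $B$, and that $I(X;B)\ge\sum_jI({\bf X}_j;B)$ for independent ${\bf X}_j$.

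Next, a state of bosonic modes with mean occupation numbers $n_{\bf k}$ has entropy at most

$$\sum_{\bf k}\big[n_{\bf k}\ln(1+1/b_k)+\ln(1+b_k)\big]\tag{7}$$

for any $b_k>0$. Indeed, its entropy is at most the Shannon entropy of the occupation numbers, and (7) is their cross entropy with independent geometric distributions of means $b_k$.

Third, a single ball whose centre is confined to a cube of side $R$, in the box or in infinite space, has

$$S\le\tfrac32\ln(1+\eta)+C.\tag{8}$$

To see this, add to the centre an independent Gaussian of variance $R^2$ per coordinate. This acts on $\sigma$ as a mixture of unitary translations and cannot lower $S$. The new density $q$ on $\mathbb R^3$ has variance at most $2R^2$ and Fisher information at most $R^{-2}$ per coordinate. For $\Psi=\sqrt q$, the momentum variance of (3) is therefore at most $1/(4R^2)+\|k_i\psi\|^2\le C(1+\eta)/R^2$ per coordinate. At given variances an oscillator thermal state has the largest entropy, which is at most $\ln(e\,\Delta x\,\Delta p)$ per coordinate. This gives (8).

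The last tool is a form of Kosaki's variational formula for relative entropy [6], as obtained from the integral representation in [7]. For states $\rho,\sigma$ and bounded operators $z=z_t$,

$$S(\rho\|\sigma)\ge\int_0^\infty\frac{|\mathrm{tr}(\rho-\sigma)z|^2}{t\,\mathrm{tr}\,\rho z^\dagger z+\mathrm{tr}\,\sigma zz^\dagger}\,\frac{dt}{(1+t)^2}.\tag{9}$$

For completeness, let $\rho$ and $\sigma$ have eigenvalues $r_i,q_j$ and eigenvectors $|i\rangle,|j\rangle$. Then $S(\rho\|\sigma)$ is the sum over $i,j$ of $|\langle i|j\rangle|^2$ times

$$r_i\ln\frac{r_i}{q_j}-r_i+q_j=\int_0^\infty\frac{(r_i-q_j)^2}{tr_i+q_j}\frac{dt}{(1+t)^2}.$$

Now (9) follows on applying the Cauchy–Schwarz inequality, at each $t$, to $\mathrm{tr}(\rho-\sigma)z=\sum(r_i-q_j)\langle i|j\rangle\langle j|z|i\rangle$.

&nbsp;

We begin the proof of (5) with the case $\eta\le1$. Put

$$A(\kappa)=\sum_{k\ge\kappa}\alpha_k^2,\qquad Q(\kappa)=1-e^{-A(\kappa)}.$$

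We have $|F(u)^2-1|\le Cu^2$ and $|F(u)|\le\min(1,Cu^{-2})$. Comparing lattice sums with integrals therefore gives

$$A(\kappa)=\eta\ln\frac1{\kappa R}+O(\eta)\quad(1/L\le\kappa\le1/R),\qquad A(\kappa)\le\frac{C\eta}{(\kappa R)^4}\quad(\kappa\ge1/R),\tag{10}$$

$$\sum_{k\le\kappa}k\alpha_k^2\le C\eta\kappa,\qquad\sum_{k\ge\kappa}\alpha_k^4\le\frac{C\eta^2}{(\kappa L)^3},\qquad\sum_{\bf k}k^2\alpha_k^2\le\frac{C\eta}{R^2}.\tag{11}$$

These estimates hold for every $\eta$. For $\eta\le1$ and $\kappa=e^{-u}/R$ with $0\le u\le\Lambda$, they give $Q=1-e^{-\eta u}+O(\eta e^{-\eta u})$. Since $\eta\Lambda e^{-\eta\Lambda}\le p$, it follows that

$$s_0:=3\int_{1/\ell}^{1/R}Q(\kappa)\frac{d\kappa}\kappa+Q(1/\ell)\ln\beta=s+O\Big(p+\frac{p\ln\beta}\Lambda\Big).$$

By concavity, $\Lambda-p/\eta=\int_0^\Lambda(1-e^{-\eta u})du\ge p\Lambda/2$, so $s\ge\frac32p\Lambda+p\ln\beta$. It thus suffices to prove

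$$S/N=s_0+O(p).\tag{12}$$

We shall use $\eta\le Cp$ and the identity $\beta(k\ell)^3=(kL)^3/(N\eta)$. Modes with $k<1/\ell$ exist only if $L>2\pi\ell$, in which case $N\eta>1$ and $\beta\le2$.

For the upper bound in (12), observe that $D(x,x')$ is unchanged by permuting the entries of $x$ alone. So $\rho_{\rm matter}$ is a state of $N$ bosons, and the occupation numbers of the non-zero momenta label a basis. When $N-1$ balls are traced out, their amplitudes cancel in $D$. The one-body density matrix is therefore

$$L^{-3}\exp\sum_{\bf k}\alpha_k^2\big(e^{i{\bf k}\cdot({\bf x}-{\bf x}')}-1\big).$$

Its momentum distribution is the law of ${\bf K}=\sum{\bf k}\,\nu_{\bf k}$, where the $\nu_{\bf k}$ are independent Poisson variables with means $\alpha_k^2$. Writing $f(k)=\ln(1+1/b_k)$ and $f(0)=0$, we obtain from (7)

$$S\le N\,\mathbb Ef(|{\bf K}|)+\sum_{\bf k}\ln(1+b_k).\tag{13}$$

We choose

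$$1/b_k=\beta(k\ell)^3(kR)^{-\eta}(1+kR)^2.\tag{14}$$

In the last sum of (13), the modes with $k\ge1/\ell$ contribute at most

$$CN\eta\Big[1+\int_{1/\ell}^{1/R}(kR)^\eta\frac{dk}k\Big]\le CNp.$$

The remaining modes, if any, have $b_k\le(k\ell)^{-3}$ and contribute at most $C(L/\ell)^3\le CN\eta$.

To estimate the expectation, let $T=\sum k\nu_{\bf k}\ge|{\bf K}|$, and let $k_*$ be the largest $k$ with $\nu_{\bf k}>0$ (zero if there is none). Then $\mathbb P(k_*\ge\kappa)=Q(\kappa)$. Conditioning a Poisson variable to be positive raises its mean by at most one, so (11) gives $\mathbb E[T|k_*]\le Ck_*$. Also $f$ is increasing, and $f(\lambda k)\le f(k)+5\ln\lambda$ for $\lambda\ge1$. By Jensen's inequality, on the event $k_*\ge1/\ell$,

$$\mathbb E[f(T)|k_*]\le\ln\beta+3\ln(k_*\ell)+\eta\ln_+\frac1{k_*R}+2\ln_+(k_*R)+C.$$

Integrate over this event using (10). The first two terms give $s_0+O(\eta)$. The third gives at most $\eta\int_0^\Lambda(1-Q)du\le Cp$, and the last two give at most $Cp$.

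On the complementary event, either $T=0$ or $\beta\le2$, so $f(T)\le Ce^{\eta\Lambda}T\ell$. By (10) and (11), this event has probability at most $Ce^{-\eta\Lambda}$, and on it $T$ has conditional mean at most $C\eta/\ell$. Its contribution is therefore $O(\eta)$. This proves $S/N\le s_0+Cp$.

For the lower bound in (12), the ${\bf X}_j$ are independent, so

$$S/N\ge I({\bf X}_1;B)=\mathbb E_{\bf x}S(\sigma_{\bf x}\|\sigma),\tag{15}$$

where $\sigma_{\bf x}$ is the state of the field given ${\bf X}_1={\bf x}$. We shall apply (9) with an operator that detects the short-wavelength part of the field of a ball at ${\bf x}$.

Fix $\kappa\in[1/\ell,1/R]$ and put $a=\sqrt{A(\kappa)}$, $Q=Q(\kappa)$ and $\tau=N\eta/(\kappa L)^3\le1$. Consider the single mode obtained by restricting $\psi_{\bf x}$ to $k\ge\kappa$ and normalizing. The field amplitude in this mode is $\sum_j\xi_j$, where

$$\xi_j=a^{-1}\sum_{k\ge\kappa}\alpha_k^2e^{i{\bf k}\cdot({\bf x}-{\bf X}_j)}.$$

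The $\xi_j$ are real and independent, with mean zero and variance $v=a^{-2}\sum_{k\ge\kappa}\alpha_k^4\le\max_{k\ge\kappa}\alpha_k^2$. Hence

$$v\le a^2,\qquad Nv\le C\tau,\qquad Nva^2\le C\eta\tau.\tag{16}$$

Conditioning on ${\bf X}_1={\bf x}$ replaces $\xi_1$ by $a$.

Write $|y\rangle$ for the coherent state of this mode with real amplitude $y$, and set

$$|\phi\rangle=|a\rangle-e^{-a^2/2}|0\rangle,\qquad z=|\phi\rangle\langle a|,$$

with $z$ acting as the identity on all other modes. Then $\phi$ is orthogonal to $|0\rangle$ and $\|\phi\|^2=Q$, so $\mathrm{tr}\,\sigma_{\bf x}z^\dagger z\le Q$.

We claim that $|\langle y|\phi\rangle|^2\le CQy^2/(1+a^2)$. For $a\le1$, orthogonality to $|0\rangle$ gives the bound $Q(1-e^{-y^2})$. For $a>1$ the claim is trivial if $|y|\ge a/2$, and otherwise

$$|\langle y|\phi\rangle|=e^{-(a^2+y^2)/2}|e^{ay}-1|\le a|y|e^{-a^2/8}.$$

Using (16) and $Q/a^2\le2/(1+a^2)$, we conclude that

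$$\mathrm{tr}\,\sigma zz^\dagger\le\epsilon\tau,\qquad\epsilon=\frac{C\eta}{(1+a^2)^2}.$$

The numerator in (9) is controlled by

$$g(y)=\langle y|z|y\rangle=e^{-(y-a)^2}-e^{-3a^2/4}e^{-(y-a/2)^2},$$

which satisfies $g(0)=0$, $g(a)=Q$ and $|g''|,|g'''|\le C\min(a,1)$. With $\zeta=\sum_{j\ge2}\xi_j$,

$$\mathrm{tr}(\sigma_{\bf x}-\sigma)z=\mathbb E[g(a+\zeta)-g(\zeta)]-\mathbb E[g(\xi_1+\zeta)-g(\zeta)].$$

The first bracket has second $\zeta$-derivative at most $C\min(a^2,1)\le CQ$ in modulus. Since $\mathbb E\zeta=0$, Taylor's theorem shows that its expectation is $Q+O(Q\tau)$. Expanding the second bracket in $\xi_1$ and using (16), its expectation is $O(\min(a,1)v)=O(Q\sqrt\tau)$.

Now, for each $t\in[e^{-3\Lambda}/\beta,1]$, choose $\kappa$ so that $\tau=\min(t,1/\beta)$, and discard all other $t$. The integrand of (9) is at least

$$\frac{Q^2\max(1-C\sqrt t,0)^2}{(tQ+\epsilon\tau)(1+t)^2}\ge\frac1t\Big(Q-\frac{\epsilon\tau}t-CQ\sqrt t\Big).$$

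For $t\le1/\beta$ we have $dt/t=-3\,d\kappa/\kappa$, and for $t\ge1/\beta$ we have $\kappa=1/\ell$. So the first term integrates to exactly $s_0$. By (10), the integral of the second is at most $C\int_0^\Lambda\eta(1+\eta u)^{-2}du+C\eta\le Cp$ in modulus. That of the third is at most $CQ(1/\ell)\le Cp$. Hence

$$I({\bf X}_1;B)\ge s_0-Cp,\tag{17}$$

which completes the proof of (12).

It remains to treat $\eta\ge1$, where $s=3\Lambda+\frac32\ln\eta+O(1)$. In (13), take $1/b_k=(\kappa_0\ell)^3e^{k/\kappa_0}$ with $\kappa_0=\sqrt\eta/R$. Then $\sum b_k\le CN$, and $\mathbb E|{\bf K}|\le C\kappa_0$ by (11). So $S/N\le s+C$.

For the lower bound, divide the box into equal cubes of side between $R/2$ and $R$, and let ${\bf Z}$ be the centre of the cube containing ${\bf X}_1$. Then

$$I({\bf X}_1;B)=I({\bf Z};B)+I({\bf X}_1;B|{\bf Z}).$$

Attenuating the field by a beam splitter turns it into the field $B_1$ for $\eta=1$. The other balls only add an independent random displacement to $B_1$, so $I({\bf X}_1;B_1|{\bf Z})\le C$ by (8). Together with (17), this gives

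$$I({\bf Z};B)\ge I({\bf X}_1;B_1)-I({\bf X}_1;B_1|{\bf Z})\ge3\Lambda-C.$$

To bound the second term, let $\theta_i({\bf y})=({\bf y}-{\bf Z})_i\,\chi(|{\bf y}-{\bf Z}|/R)$, where $\chi$ is smooth, equals 1 on $[0,2]$, and vanishes beyond 3. Put

$$e_i({\bf k})=(2\pi^2\eta)^{-1/2}(k/L)^{3/2}\int\theta_i({\bf y})e^{-i{\bf k}\cdot{\bf y}}d^3{\bf y}.$$

Since $\int\theta_i=0$, the inner product $\langle e_i|\psi_{\bf x}\rangle$ is the average of $\theta_i$ over the ball centred at ${\bf x}$. By scaling, $\|e_i\|^2\le CR^2/\eta$.

The $e_i$ have real inner products, so the three field quadratures along them commute and can be measured together. Except on an event of probability at most $CNR^3/L^3\le Ce^{-3\Lambda}$, no other centre lies within $4R$ of ${\bf Z}$. The outcome is then ${\bf X}_1-{\bf Z}$ plus independent Gaussian noise of variance at most $CR^2/\eta$ per coordinate. It carries information at least equal to the differential entropy of the signal minus that of the noise, which is at least $\frac32\ln\eta-C$. Given ${\bf Z}$, the exceptional event is independent of ${\bf X}_1$, and not knowing whether it occurred costs at most $\ln2$. Thus

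$$I({\bf X}_1;B|{\bf Z})\ge\tfrac32(1-Ce^{-3\Lambda})\ln\eta-C.$$

With (15), this completes the proof of (5).

&nbsp;

Before generalizing, we compare (5) with earlier work. The gas entropy was calculated in [2] for $Nm^2\ll1$, by replacing $e^{-D}$ with $1-D$, and was estimated heuristically for clumps of Planck mass or more. Formula (5) covers both regimes and the whole range between them, with a controlled error. Abyaneh and Kay [8] studied how $D$ depends on the shape and graininess of the bodies. Kay and Abyaneh [9] diagonalized a Gaussian version of (3) to first order in the coupling. They found that the entropy of a freely spreading one-dimensional packet increases in both time directions, and gave plausibility arguments that generic many-body systems do likewise. Mazumdar and Zhou [4] give the entropy for one mass in two positions. Related entropies of soft photons have been studied in scattering theory [10]. We know of no earlier non-perturbative determination of the many-body entropy of (3).

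For general states, [2] offers two rules of thumb. The first is that decoherence occurs when a Planck mass is relocated. The second is that $S$ is roughly the logarithm of a weighted number of mutually decohered cells in configuration space. We now give exact counterparts of both, working in infinite space.

Let $v_\lambda=4\pi\lambda^3/3$, and let $m\,n_x({\bf y},\lambda)$ be the mass that configuration $x$ places within distance $\lambda$ of ${\bf y}$. Then

$$D(x,x')=\frac\eta2\int_0^\infty\frac{d\lambda}\lambda\int\frac{d^3{\bf y}}{v_\lambda}\big[n_x({\bf y},\lambda)-n_{x'}({\bf y},\lambda)\big]^2.\tag{18}$$

This follows from Plancherel's theorem, because $n_x$ has Fourier transform $v_\lambda F(k\lambda)F(kR)\sum_je^{-i{\bf k}\cdot{\bf x}_j}$ and $\int_0^\infty u^2F(u)^2du=3\pi/2$. Decompositions of this kind are familiar for Coulomb and logarithmic kernels [11,12]. Here (18) says that $D$ adds up the squared mass discrepancy, in Planck units, over all places and scales. It leads to the following form of the second rule.

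*For any $N$-body wave function, let $H$ be the Shannon entropy of the probabilities that $|\Psi|^2$ assigns to the cells of a cubic grid of side $R$ in $\mathbb R^{3N}$. Then*

$$H-\frac{3N}\eta-\mathcal E\le S\le H+\mathcal E,\qquad\mathcal E=N\big[2\ln\big(N(1+\eta)\big)+C\big].\tag{19}$$

The deficit of $3/\eta$ per ball is the same one that appears in (4) when $\eta\Lambda\gg1$.

To prove the upper bound, let $Z=({\bf Z}_1,\dots,{\bf Z}_N)$ label the cell containing $X$, so that $S\le H+I(X;B|Z)$. Take $N$ separate fields with amplitudes $\sqrt N(\psi_{{\bf X}_j}-\psi_{{\bf Z}_j})$. Their normalized symmetric combination has amplitude $w(X)-w(Z)$. Given $Z$, the field $B$ can therefore be produced from them by a quantum operation. Subadditivity and (8), with $N\eta$ in place of $\eta$, give $I(X;B|Z)\le N[\frac32\ln(1+N\eta)+C]\le\mathcal E$.

For the lower bound, (18) lets us represent the field by coherent states with amplitudes $(\eta/\lambda v_\lambda)^{1/2}n_x({\bf y},\lambda)$ on the half-space of points $({\bf y},\lambda)$. These amplitudes are square integrable on $\lambda<\lambda_0$ for each $\lambda_0$, so counting quanta there is a legitimate measurement. Letting $\lambda_0\to\infty$, we obtain a point process $Y$ with $I(Z;Y)\le S$. Given $X$, it is Poisson with intensity $\eta n_X^2/(\lambda v_\lambda)$.

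Since $\int n_X\,d^3{\bf y}=Nv_\lambda$ and $n_X\le N\min(1,\lambda^3/R^3)$, the total rate per unit $u=\ln(\lambda/R)$ is at most $\eta N^2\min(1,e^{3u})$. We can therefore list the points in order of increasing $u$.

For ball $j$, consider the first point with $|{\bf y}-{\bf X}_j|\le\lambda-R$. Let $U$ be its value of $u$, and $J$ its place in the list. Such points have $n_X\ge1$, so for $u>0$ they occur at a rate of at least $\eta(1-e^{-u})^3\ge\eta(1-3e^{-u})$. Hence $\mathbb P(U>u)\le e^{-\eta(u-3)}$ and $\mathbb EU\le3+1/\eta$. Optional stopping gives

$$\mathbb EJ\le\eta N^2(\tfrac13+\mathbb EU)\le N^2(1+4\eta),$$

and the entropy of the positive integer $J$ is at most $1+\ln\mathbb EJ$. Given $Y$ and $J$, at most $64e^{3U}$ values of ${\bf Z}_j$ remain possible. Thus

$$H({\bf Z}_j|Y)\le3/\eta+\ln\big(N^2(1+\eta)\big)+C.$$

Since $H\le I(Z;Y)+\sum_jH({\bf Z}_j|Y)$, this proves (19).

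&nbsp;

We can now prove an asymptotic form of the many-body entropy increase anticipated in [9]. As in [2,9], let $\Psi_t$ obey the ordinary $N$-body Schrödinger equation, and apply (3) at each time. Assume that each pair potential is bounded and equals a constant times $1/r$ outside a bounded set. This includes the Newton and Coulomb interactions of balls.

We use Dereziński's theorem on asymptotic completeness [13] (see also [14]). For these potentials it says that, as $t\to+\infty$,

$$\Big\|\Psi_t-\sum_\alpha e^{-iE_\alpha t}\varphi_\alpha\otimes e^{-itT_\alpha-iW_\alpha\ln t}\Phi_\alpha\Big\|\to0,\qquad\sum_\alpha\|\Phi_\alpha\|^2=1.\tag{20}$$

A channel $\alpha$ consists of a partition of the balls into $n_\alpha\ge1$ clusters and a member $\varphi_\alpha$, of energy $E_\alpha$, of an orthonormal basis of their internal bound states. The wave function $\Phi_\alpha$ describes the cluster centres, whose kinetic energy is $T_\alpha$. The Dollard phase $W_\alpha$ is a real function of their momenta, smooth where no two cluster velocities coincide. Put $\bar n=\sum_\alpha n_\alpha\|\Phi_\alpha\|^2$, so that $1\le\bar n\le N$.

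*For every $N$, every $\eta>0$, and every $\Psi_0$ with finite second moments of position and momentum,*

$$\lim_{t\to+\infty}\frac{S(t)}{\ln t}=3\bar n.\tag{21}$$

*The same holds as $t\to-\infty$, with $\ln|t|$ and the incoming channels.*

By (19) it suffices to prove this for $H$. In this proof constants may depend on the system. Fix a small $\varepsilon>0$. For a partition $P$ into $n_P$ clusters, let $G_P(t)$ be the set of $x$ with $|x|\le t^{1+\varepsilon}$ in which two balls are within distance $t^\varepsilon$ exactly when they share a cluster. These sets are disjoint, and $G_P$ meets at most $Ct^{3n_P+3N\varepsilon}$ cells.

With an arbitrarily small error in norm, uniform in $t$, we may keep finitely many channels in (20) and take the Fourier transform of each $\Phi_\alpha$ to be smooth and compactly supported away from coinciding velocities. The clusters then separate linearly in $t$, so

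$$\mathbb P(G_P)\to q_P:=\sum_{\alpha\in P}\|\Phi_\alpha\|^2.$$

For such $\Phi_\alpha$, the $L^1$ norm of $e^{-iW_\alpha\ln t}\Phi_\alpha$ grows at most as a power of $\ln t$. The free dispersive estimate then bounds the probability density of the cluster centres by $t^{-3n_P}$ times a power of $\ln t$. So the probability of lying both in $G_P$ and in a given family of at most $t^{3n_P-\varepsilon}$ cells tends to zero, uniformly in the family. Both conclusions pass to $\Psi_t$ itself.

Apply the second conclusion to the cells whose conditional probability given $G_P$ exceeds $t^{-3n_P+\varepsilon}$. If $q_P>0$, we obtain

$$(3n_P-\varepsilon-o(1))\ln t\le H(Z\,|\,X\in G_P)\le(3n_P+3N\varepsilon+o(1))\ln t.$$

The upper bound also holds when $q_P=0$.

The complement of all the $G_P$ has probability $\delta\to0$. Energy conservation bounds the kinetic energy, so $\mathbb E|X|^2\le Ct^2$. The complement therefore contributes at most $\frac32N\delta\ln(Ct^2/\delta)=o(\ln t)$ to the conditional entropy. Conditioning on which of these finitely many sets contains $X$ changes $H$ by $O(1)$. Summing over $P$ and letting $\varepsilon\to0$ proves (21). Time reversal gives the statement for $t\to-\infty$.

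&nbsp;

We finally return to the periodic box and apply our results to the three kinds of matter compared in [2].

1) For a gas of light particles, with $\eta\Lambda\ll1$, formula (5) becomes

$$S=N\eta\Lambda\big(\tfrac32\Lambda+\ln\beta\big)\big(1+O(\Lambda^{-1}+\eta\Lambda)\big).\tag{22}$$

When $N\eta\ll1$, this proves the leading behaviour reported in [2] and identifies the constant called $c_1$ there as $c$. When $N\eta\gg1$, the expansion used in [2] is unavailable, and (22) gives the extensive law

$$S\simeq\frac{N\eta}6\ln^2\frac{L^3}{N\eta R^3}.$$

For $10^6$ grams of iron nuclei in a box of side one metre, with $c=24$, we have $N\eta\approx5\times10^{-6}$, $\Lambda\approx33$ and $Ns\approx10^{-2}$.

2) Now let the matter form clumps of fixed material density and variable mass $m$. The quantity $\Lambda_1=\frac13\ln(L^3/NR^3)$ is then independent of $m$. In the thermodynamic limit, $\beta\to1$ and $\Lambda\to\Lambda_1+\frac13\ln_+(1/\eta)$. For $\eta\le1$, (5) gives the entropy per unit mass as

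$$\frac S{Nm}=3\sqrt c\,\Lambda^{3/2}h(\eta\Lambda)\big(1+O(1/\Lambda)\big),\qquad h(u)=\frac{u-1+e^{-u}}{u^{3/2}}.$$

The sign of $h'$ is that of $3-u-(2u+3)e^{-u}$. This function vanishes to second order at zero, is first convex and then concave, and tends to $-\infty$. So $h$ has a single maximum, at $u_*\approx2.15$, where $3h(u_*)\approx1.2$.

As $\Lambda_1\to\infty$, we have $\Lambda/\Lambda_1\to1$ uniformly for $\Lambda_1^{-3}\le\eta\le1$. Outside this range, (5) gives only $S/Nm=O(\sqrt c\,\Lambda_1)$. The optimal clump mass and the maximal entropy therefore satisfy

$$m_*\sim\sqrt{\frac{u_*}{c\Lambda_1}},\qquad\Big(\frac S{Nm}\Big)_{\max}\sim3h(u_*)\sqrt c\,\Lambda_1^{3/2}.\tag{23}$$

Thus the increase of entropy with clumping suggested in [2] does occur. In a sufficiently dilute gas, however, it ends below the Planck mass, and further clumping lowers the entropy of the centre-of-mass motion.

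3) Lastly, consider the internal entropy of a harmonic crystal in its ground state. Let the crystal fill the box, with simple cubic sites ${\bf r}_j$ of spacing $d$, displacements ${\bf u}_j$, and fixed centre of mass. Suppose that the phonon frequency matrix obeys $v_1q\le\omega({\bf q})\le v_2q$ in the Brillouin zone, and that $mv_1d\ge1$, so that zero-point displacements are at most of order $d$. We show that, for $\Lambda\ge\Lambda_0$ and $\eta\Lambda\le1$,

$$S_{\rm crystal}\le CN\eta\Lambda(\Lambda+\ln\beta)\le CNs,\tag{24}$$

where $C$ now depends only on $v_2/v_1$.

For fixed ${\bf k}$, put $\Gamma_j=\mathbb E[({\bf k}\cdot{\bf u}_0)({\bf k}\cdot{\bf u}_j)]$. Its lattice Fourier transform is $\hat\Gamma({\bf q})={\bf k}\cdot(2m\omega({\bf q}))^{-1}{\bf k}$, with $\hat\Gamma(0)=0$. Hence $\Gamma_0$ is comparable to $k^2d/(mv_1)\le k^2d^2$. Because $q^{-2}$ is integrable in three dimensions, $\sum_j\Gamma_j^2\le C\Gamma_0^2$. The displacements are Gaussian, and $|e^{\Gamma_j}-1-\Gamma_j|\le e^{\Gamma_0}(\Gamma_j/\Gamma_0)^2$. Therefore

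$$\frac1N\mathrm{Var}\sum_je^{-i{\bf k}\cdot{\bf X}_j}=e^{-\Gamma_0}\sum_je^{-i{\bf k}\cdot{\bf r}_j}(e^{\Gamma_j}-1)\le C+C\,\frac{\min(1,k^2d^2)}{qd}.$$

Here ${\bf q}$ is ${\bf k}$ reduced to the Brillouin zone, and the last term is absent if ${\bf q}=0$.

The sum of the right side over a shell $\kappa\le k<2\kappa$ is at most $C(\kappa L)^3$. For $\kappa\le1/d$ this holds because $q=k$. For larger $\kappa$, the shell meets at most $C(\kappa d)^3$ zones, each contributing at most $CN$. After the mean field is removed by a unitary displacement, the shell thus contains on average at most $CN\eta\min(1,(\kappa R)^{-4})$ quanta.

Now apply (7) to the field, with the $b_k$ of (14). As before, $\sum\ln(1+b_k)\le CNp$. Also $f(k)\le C(\Lambda+\ln\beta+\ln_+kR)$ for $k\ge1/\ell$, and $f(k)\le Ck\ell$ for the other modes. Summing over dyadic shells gives (24).

The crystal therefore has at most a constant multiple of the entropy of the gas in paragraph 1. Restoring Newton's constant, its bulk entropy density is $O(G\ln^2G)$ as $G\to0$. The estimate in [2], which divides the crystal into independently decohering subcrystals and gives about $10^5$ for $10^6$ grams, scales as $G^{3/5}$. It therefore cannot hold as a bulk law.

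&nbsp;

Some limitations should be stated. We have assumed the matter-gravity factorization behind (3), and have not determined $c$ or evaluated the error constants. The law (21) is asymptotic and does not assert monotonicity at every instant. Our proof makes it informative only when $\ln t\gg1/\eta$, so its physical relevance is to bodies not far below the Planck mass, or heavier.

Within the model, the results give a definite picture. Clumping produces entropy by creating bodies that are both delocalized and heavy enough for the field to record their positions, and (23) gives the mass at which this is most effective. The zero-point motion inside a cold crystal adds little, and at late times each freely moving fragment contributes $3\ln t$.
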